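\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A Short Proof for Unsplittable Multiflows\\ in Series-Parallel Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiflow is unsplittable if every commodity uses only one path. Majthoub
Almoghrabi, Skutella, and Warode proved that the total flow of any multiflow in a
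series-parallel digraph is a convex combination of total flows of unsplittable
multiflows, each of which differs from it on every arc by less than the largest
demand. We give a short and self-contained proof of this theorem, for arbitrary
sources, sinks, and real demands. One induction attaches a non-decreasing
sequence of numbers to every arc. Adding a common shift to all these numbers and
rounding down yields the unsplittable multiflows, and the error bound is a
summation by parts. The construction uses at most $|E|-|V|+2$ unsplittable
multiflows and also recovers the corresponding theorem on integer multiflows.
\end{abstract}

\section{Introduction}

Routing problems in transportation and communication often come with the
requirement that a shipment or a data stream stays in one piece. In the language
of network flows~\cite{AMO}, we are given a digraph and commodities
$i\in[k]\coloneqq\{1,\dots,k\}$, and the entire demand~$d_i$ of commodity~$i$ has
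to follow one path from~$s_i$ to~$t_i$. Such a routing is an \emph{unsplittable}
multiflow. Fitting it into given arc capacities is NP-hard already for two
parallel arcs, where it amounts to the Partition problem. One therefore starts
from a \emph{fractional} multiflow, with total flow~$x_e$ on arc~$e$, and looks
for unsplittable multiflows whose total flows~$y_e$ stay close to these values.
The natural unit for the error is $d_{\max}\coloneqq\max_{i\in[k]}d_i$.

\paragraph*{Integer multiflows.}
The model for results of this kind is the integrality of single-commodity flows:
a flow~$x$ with integer supplies and demands is a convex combination of integer
flows~$y$ with
\begin{equation}
\label{eq:integer}
\lfloor x_e\rfloor\leq y_e\leq\lceil x_e\rceil\qquad\text{for all arcs~$e$.}
\end{equation}
With several commodities this fails in general. Majthoub Almoghrabi, Skutella,
and Warode~\cite{MSW} show that it remains true for the total flows of multiflows
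in series-parallel digraphs. For more on the integrality of directed multiflows,
see Debgupta, Skutella, and Warode~\cite{DSW}.

\paragraph*{Single-source unsplittable flows.}
If all commodities have the same source, a theorem of Dinitz, Garg, and
Goemans~\cite{DGG} provides an unsplittable flow with $y_e\leq x_e+d_{\max}$ on all
arcs. Goemans conjectured that this can be achieved without increasing the cost,
that is, that~$x$ lies in the convex hull of such flows. For acyclic digraphs,
Morell and Skutella~\cite{MS} conjectured that one may require
$y_e\geq x_e-d_{\max}$ as well. Both statements hold if the demands divide one
another~\cite{Sku,MS}, and Traub, Vargas Koch, and Zenklusen~\cite{TVZ} prove them
for acyclic planar digraphs with~$2d_{\max}$ in place of~$d_{\max}$. In July 2026,
however, Rybin announced an acyclic counterexample on seven nodes, which refutes
both; see~\cite{RHQ} for a formal verification and~\cite{GXLL} for an analysis.
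Series-parallel digraphs are a class on which both statements do hold, and the
sources may even be distinct.

\begin{theorem}[Majthoub Almoghrabi, Skutella, and Warode~{\cite[Theorem~2]{MSW}}]
\label{thm:main}
Let~$x$ be the total flow of a multiflow in a series-parallel digraph~$G=(V,E)$.
Then~$x$ is a convex combination of total flows~$y$ of unsplittable multiflows,
each satisfying
\[
x_e-d_{\max}<y_e<x_e+d_{\max}\qquad\text{for all~$e\in E$.}
\]
\end{theorem}

The proof in~\cite{MSW} is the only one we know of. It first swaps flow between
commodities until at most two of them are fractional in any component of the
series-parallel decomposition. This leaves four routing options per component.
At a parallel composition, the options of the two parts are coupled by solving a
system of twelve equations in eight unknowns, with separate systems for the
degenerate cases. The resulting convex combinations are merged recursively, and
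the error is bounded for each option in turn.

\paragraph*{Contribution and outline}
We give a proof of Theorem~\ref{thm:main} that needs none of these steps. After
fixing notation in Section~\ref{sec:prelim}, we construct in
Section~\ref{sec:layouts} numbers $a_{e,0}\leq\dots\leq a_{e,k}$ for every arc~$e$
such that, for each $\theta\in[0,1)$, the rule
\[
\text{commodity~$i$ uses arc~$e$}
\quad\Longleftrightarrow\quad
\floor{a_{e,i}+\theta}>\floor{a_{e,i-1}+\theta}
\]
defines an unsplittable multiflow. The numbers are found by growing the digraph
one arc at a time. Subdividing an arc adds integers to its numbers. Duplicating
an arc replaces each of its numbers~$a$ by~$\min\{a,c\}$ on one copy and
by~$\max\{a,c\}$ on the other, for a suitable~$c$. In Section~\ref{sec:convex} we
average over~$\theta$ and observe that the error is less than~$d_{\max}$ if the
commodities are numbered by non-increasing demand. The complete proof consists of
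Observation~\ref{obs:grow}, Lemma~\ref{lem:layout}, and Section~\ref{sec:proof};
the only outside fact it uses is the decomposition of a flow into paths and
cycles. As by-products, we obtain an efficient algorithm and the integrality
result~\eqref{eq:integer}.

The rounding devices we use are classical. Rounding partial sums after a common
random shift is Madow's systematic sampling~\cite{Madow}. Sorting items by size so
that the errors telescope is the idea of Shmoys and Tardos~\cite{ST} for the
generalized assignment problem. Filling parallel arcs one after the other
resembles McNaughton's wrap-around rule~\cite{McN}. From~\cite{MSW} we take the
insight that the commodities have to be redistributed while the total flow is
kept fixed; that paper also merges convex combinations by lining them up along
the unit interval. Our contribution is an invariant that is preserved by both
subdivision and duplication and thereby lets a single shift round all arcs and
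all commodities consistently.

\section{Preliminaries and notation}
\label{sec:prelim}

\paragraph{Multiflows.}
Let~$G=(V,E)$ be a digraph. A \emph{flow} is a vector in~$\R_{\geq0}^E$. The
\emph{excess} of a vector in~$\R^E$ at a node is the sum of its values on the
entering arcs minus the sum on the leaving arcs. A vector with zero excess
everywhere is a \emph{circulation}; it may have negative entries.

Commodity~$i\in[k]$ has a source~$s_i$, a sink~$t_i\neq s_i$, and a real
demand~$d_i>0$. A \emph{multiflow}~$X=(X_{e,i})$ consists of one flow
$(X_{e,i})_{e\in E}$ per commodity, with excess~$-d_i$ at~$s_i$, excess~$d_i$
at~$t_i$, and excess~$0$ elsewhere. Its \emph{total flow} is given by
$x_e\coloneqq\sum_{i}X_{e,i}$. It is \emph{unsplittable} if the flow of each
commodity~$i$ is~$d_i$ times the incidence vector of an $s_i$--$t_i$~path.

\paragraph{Series-parallel digraphs.}
A single arc is \emph{series-parallel}, with its tail as start node and its head
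as end node. All other series-parallel digraphs are composed of two disjoint
smaller ones. The \emph{series composition} identifies the end node of the first
with the start node of the second; it starts where the first starts and ends where
the second ends. The \emph{parallel composition} identifies the two start nodes
and also the two end nodes.

We work with a well-known local description; see, e.g.,~\cite{VTL}. To
\emph{subdivide} an arc~$e=(u,v)$ is to replace it by arcs~$f=(u,w)$
and~$g=(w,v)$, where~$w$ is a new node. To \emph{duplicate}~$e$ is to replace it by
two arcs~$f$ and~$g$ from~$u$ to~$v$.

\begin{observation}
\label{obs:grow}
Every series-parallel digraph~$G$ with at least two arcs arises from a
series-parallel digraph~$G'$ by subdividing or duplicating one arc. In particular,
series-parallel digraphs are acyclic.
\end{observation}

\begin{proof}
Among the compositions that build~$G$, the first one combines two single arcs.
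Using one arc in place of its result gives~$G'$. Neither subdivision nor
duplication creates a directed cycle in an acyclic digraph.
\end{proof}

\section{Layouts of multiflows}
\label{sec:layouts}

In this section, $d_1,\dots,d_k$ are arbitrary positive weights.

\begin{definition}
A \emph{layout} assigns real numbers $a_{e,0}\leq a_{e,1}\leq\dots\leq a_{e,k}$ to
every arc~$e$. Its \emph{load} on~$e$ and its \emph{rounding} with
shift~$\theta\in\R$ are
\[
\ell_e\coloneqq\sum_{i=1}^k d_i\,(a_{e,i}-a_{e,i-1})
\qquad\text{and}\qquad
r_{e,i}(\theta)\coloneqq\floor{a_{e,i}+\theta}-\floor{a_{e,i-1}+\theta}.
\]
\end{definition}

Think of commodity~$i$ as occupying the interval~$(a_{e,i-1},a_{e,i}]$ on a ruler
attached to~$e$. The non-negative integer~$r_{e,i}(\theta)$ counts the points of the
grid~$\Z-\theta$ in this interval. We write~$r_i(\theta)$ for the
flow~$(r_{e,i}(\theta))_{e\in E}$.

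\begin{lemma}
\label{lem:layout}
Let~$z_i=(z_{e,i})_{e\in E}$, $i\in[k]$, be flows in a series-parallel
digraph~$G=(V,E)$, each with integer excess at every node. Then there is a layout
such that
\begin{enumerate}[(i)]
\item $\ell_e=\sum_{i}d_i\,z_{e,i}$ for all~$e\in E$;
\item $r_i(\theta)-z_i$ is a circulation for all~$i\in[k]$ and~$\theta\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$|E|$. If~$G$ is a single arc~$e$, all~$z_{e,i}$ are integers.
Take $a_{e,i}\coloneqq\sum_{j\leq i}z_{e,j}$. Then~(i) holds, and
$r_{e,i}(\theta)=z_{e,i}$ gives~(ii).

Otherwise, by Observation~\ref{obs:grow}, $G$ arises from a series-parallel
digraph~$G'$ by replacing an arc~$e$ by two arcs~$f$ and~$g$. In each of the two
cases below we define a value~$z_{e,i}\geq0$. Together with the given values on the
other arcs of~$G'$, it forms a flow~$z_i'$ in~$G'$ with integer excesses. Induction
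yields a layout for $z_1',\dots,z_k'$. We keep its numbers on all arcs other
than~$e$, so it remains to choose numbers for~$f$ and~$g$, to check~(i) on these two
arcs, and to check~(ii).

\paragraph{Case~1: $e$ is subdivided.}
Let $z_{e,i}\coloneqq\min\{z_{f,i},z_{g,i}\}$. The difference~$z_{f,i}-z_{g,i}$ is
the excess of~$z_i$ at the new node, so
\[
n_{h,i}\coloneqq z_{h,i}-z_{e,i}\in\Z_{\geq0}\qquad\text{for~$h\in\{f,g\}$.}
\]
Hence the excesses of~$z_i'$ differ from those of~$z_i$ by integers, and induction
applies. For~$h\in\{f,g\}$, define the non-decreasing sequence
\[
a_{h,i}\coloneqq a_{e,i}+\sum_{j\leq i}n_{h,j}\qquad(i=0,\dots,k).
\]
Then $\ell_h=\ell_e+\sum_id_i\,n_{h,i}=\sum_id_i\,z_{h,i}$, which is~(i). Since we
only added integers, $r_{h,i}(\theta)=r_{e,i}(\theta)+n_{h,i}$, and therefore
\[
r_{h,i}(\theta)-z_{h,i}=r_{e,i}(\theta)-z_{e,i}\qquad\text{for~$h\in\{f,g\}$.}
\]
Copying the value on~$e$ to both~$f$ and~$g$ turns a circulation in~$G'$ into a
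circulation in~$G$. This proves~(ii).

\paragraph{Case~2: $e$ is duplicated.}
Let $z_{e,i}\coloneqq z_{f,i}+z_{g,i}$. No excess changes, so induction applies. For
a \emph{cut point}~$c\in\R$, define the non-decreasing sequences
\[
a_{f,i}\coloneqq\min\{a_{e,i},c\}
\qquad\text{and}\qquad
a_{g,i}\coloneqq\max\{a_{e,i},c\}\qquad(i=0,\dots,k).
\]
The numbers~$a_{f,i}$ and~$a_{g,i}$ are~$a_{e,i}$ and~$c$ in some order. The terms
with~$c$ cancel when we take differences of consecutive entries, and so
\[
r_{f,i}(\theta)+r_{g,i}(\theta)=r_{e,i}(\theta)
\qquad\text{and}\qquad
\ell_f+\ell_g=\ell_e=\sum_id_i\,z_{f,i}+\sum_id_i\,z_{g,i}.
\]
By the first identity, $r_i(\theta)-z_i$ has the same excesses in~$G$ as
$r_i(\theta)-z_i'$ has in~$G'$, so~(ii) holds for every~$c$. As~$c$ moves
from~$a_{e,0}$ to~$a_{e,k}$, the load~$\ell_f$ moves continuously from~$0$
to~$\ell_e$. Choose~$c$ with $\ell_f=\sum_id_i\,z_{f,i}$. By the second identity,
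(i) then holds on~$g$ as well.
\end{proof}

\begin{remark}
The interval lengths $a_{e,i}-a_{e,i-1}$ need not equal~$z_{e,i}$; only their weighted
sum is prescribed. This freedom is necessary, since Theorem~\ref{thm:main} is false
if the flow of every single commodity has to be reproduced~\cite[Figure~2]{MSW}.
\end{remark}

\section{Convex decompositions of multiflows}
\label{sec:convex}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let~$X$ be a multiflow with total flow~$x$. Number the commodities so that
$d_{\max}=d_1\geq\dots\geq d_k$, and put~$d_{k+1}\coloneqq0$. The flows
$z_{e,i}\coloneqq X_{e,i}/d_i$ have excesses in~$\{-1,0,1\}$, so
Lemma~\ref{lem:layout} provides a layout for them. By~(i), its load is~$\ell=x$.

By~(ii), $r_i(\theta)$ is an integer $s_i$--$t_i$~flow of value~$1$. As~$G$ is
acyclic, it is the incidence vector of an $s_i$--$t_i$~path. Sending~$d_i$ along
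this path, for each~$i$, gives an unsplittable multiflow with total flow
\[
y_e(\theta)=\sum_{i=1}^kd_i\,\bigl(\floor{a_{e,i}+\theta}-\floor{a_{e,i-1}+\theta}\bigr).
\]
Since $\int_0^1\floor{a+\theta}\,\mathrm{d}\theta=a$ for every real~$a$, we have
$\int_0^1y(\theta)\,\mathrm{d}\theta=\ell=x$. The integrand is a step function, so
this writes~$x$ as a convex combination of finitely many vectors~$y(\theta)$.

To bound the error, fix~$e$ and~$\theta$, and let~$\varphi_i\in[0,1)$ be the
fractional part of~$a_{e,i}+\theta$. Summation by parts gives
\[
x_e-y_e(\theta)
=\sum_{i=1}^kd_i\,(\varphi_i-\varphi_{i-1})
=\sum_{i=1}^k(d_i-d_{i+1})\,(\varphi_i-\varphi_0).
\]
The coefficients~$d_i-d_{i+1}$ are non-negative and add up to~$d_{\max}>0$, while
$|\varphi_i-\varphi_0|<1$ for all~$i$. Hence $|x_e-y_e(\theta)|<d_{\max}$.\qed

\begin{example}
Consider the arcs $e_1=(u,w)$, $e_2=(w,v)$, $e_3=(w,v)$, and~$e_4=(u,v)$, and
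demands~$(4,3,2)$. Commodities~$1$ and~$3$ go from~$u$ to~$v$, and commodity~$2$ goes
from~$w$ to~$v$. Take any multiflow with total flow~$x=(5,5,3,1)$.

The construction starts with the single arc~$(u,v)$ and the numbers~$(0,1,1,2)$.
Duplication with cut point~$\frac14$ produces~$e_4$ and a second arc. Subdividing
the latter at~$w$ produces~$e_1$ and an arc~$(w,v)$ with
numbers~$(\frac14,1,2,3)$, where commodity~$2$ has received an interval of
length~$1$. Duplicating this arc with cut point~$\frac53$ produces~$e_2$ and~$e_3$.
The table shows the layout and the commodities on each arc for each shift.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc}
 & (a_{e,0},\dots,a_{e,3})
 & \theta\in[0,\frac13) & \theta\in[\frac13,\frac34) & \theta\in[\frac34,1)\\
\hline
e_1 & (\frac14,1,1,2)                 & \{1,3\}   & \{1,3\}   & \{3\}\\
e_2 & (\frac14,1,\frac53,\frac53)     & \{1\}     & \{1,2\}   & \{2\}\\
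e_3 & (\frac53,\frac53,2,3)           & \{2,3\}   & \{3\}     & \{3\}\\
e_4 & (0,\frac14,\frac14,\frac14)     & \emptyset & \emptyset & \{1\}
\end{array}
\]
Thus $x=\frac13\,(6,4,5,0)+\frac5{12}\,(6,7,2,0)+\frac14\,(2,3,2,4)$.
\end{example}

\subsection{Size and computation of the decomposition}

In~\cite{MSW}, the number of unsplittable multiflows is kept at~$O(k|E|)$ by
repeated use of Carath\'eodory's Theorem. Our decomposition needs no such pruning.

\begin{corollary}
The convex combination in Theorem~\ref{thm:main} can be chosen to have at most
$|E|-|V|+2$ terms, and it can be computed with $O(k\log k+k|E|^2)$ arithmetic
operations.
\end{corollary}

\begin{proof}
Subdivision leaves $|E|-|V|$ unchanged and duplication increases it by one, so
there are $|E|-|V|+1$ cut points. By construction, every number in the layout is
congruent modulo~$1$ to~$0$ or to a cut point. Hence the rounding can change
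within~$(0,1)$ only where~$\theta+c$ is an integer for some cut point~$c$. These
values divide~$[0,1)$ into at most $|E|-|V|+2$ intervals, whose lengths are the
convex coefficients.

A sequence of subdivisions and duplications that builds~$G$ can be found in linear
time~\cite{VTL}. Once the demands are sorted, each step of the induction takes~$O(k)$
operations; in particular, a cut point is found by one scan through the~$k$ linear
pieces of~$\ell_f$. Each rounding is then read off with~$O(k|E|)$ operations.
\end{proof}

The bound on the number of terms is attained by one commodity that is spread
over~$|E|$ parallel arcs.

\subsection{Integer multiflows}

Applied with unit weights, Lemma~\ref{lem:layout} also yields the integrality
theorem mentioned in the introduction.

\begin{corollary}[{\cite[Theorem~1(a)]{MSW}}]
If all demands are integers, the total flow~$x$ of a multiflow~$X$ in a
series-parallel digraph is a convex combination of total flows~$y$ of integer
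multiflows that satisfy~\eqref{eq:integer}.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:layout} to the flows~$z_{e,i}\coloneqq X_{e,i}$, with all
weights equal to~$1$. By~(i), $a_{e,k}-a_{e,0}=x_e$. By~(ii), the
flows~$r_1(\theta),\dots,r_k(\theta)$ form an integer multiflow for the given
demands. Its total flow on~$e$ is $\floor{a_{e,k}+\theta}-\floor{a_{e,0}+\theta}$.
This integer differs from~$x_e$ by less than~$1$, and its average
over~$\theta\in[0,1)$ is~$x_e$.
\end{proof}

\end{document}
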